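\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Monotone rearrangement in $H^1$]{Monotone rearrangement at most doubles\\ the $L^1$ norm of the Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42A50, 42B30, secondary 30H10, 31A05}
\keywords{Hilbert transform, Hardy space, monotone rearrangement, sharp constant}

\begin{document}

\begin{abstract}
By a theorem of Davis, signed decreasing rearrangement preserves the real Hardy space. Matsaev, Ostrovskii, and Sodin proved the quantitative form $\|Hg_d\|_1\le4\|Hg\|_1$ and left the best constant open. We show that it equals $2$, both on the line and on the circle. We also find the best constant in Davis's integral condition on the line.
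\end{abstract}

\maketitle

\section{Introduction}
Throughout, $X$ is either the line $\R$ or the circle $\T=\R/2\pi\mathbb{Z}$. We write $\av{\,\cdot\,}$ for the average over $\T$ and put $t_\pm=\max(\pm t,0)$. The Hilbert transform of $g\in L^1(X)$ is given, respectively, by
$$
Hg(x)=\frac1\pi\,{\rm p.v.}\!\int_\R\frac{g(t)}{x-t}\,dt,\qquad
Hg(x)=\frac1{2\pi}\,{\rm p.v.}\!\int_\T g(t)\cot\frac{x-t}2\,dt.
$$
The space $\re H^1(X)$ consists of all real $g\in L^1(X)$ with $Hg\in L^1(X)$. For such $g$, the function $g+iHg$ belongs to the Hardy space $H^1$ of the upper half-plane or of the unit disk $\D$.

The \emph{signed decreasing rearrangement} $g_d$ of a real function $g\in L^1(X)$ is defined as follows. On the circle, it is the function that is non-increasing on $(0,2\pi)$ and has the same distribution as $g$. On the line, let
$$
m_g(\lambda)=\begin{cases}\phantom{-}|\{g>\lambda\}|,&\lambda>0,\\ -|\{g<\lambda\}|,&\lambda<0.\end{cases}
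$$
Then $g_d$ is the function with $m_{g_d}=m_g$ that is non-negative and non-increasing on $(0,\infty)$, and non-positive and non-increasing on $(-\infty,0)$. In both cases the largest and the smallest values of $g$ are placed next to each other, on the two sides of the origin. Like the usual rearrangement, this one is a contraction:
\begin{equation}\label{contr}
\|g_d-u_d\|_1\le\|g-u\|_1.
\end{equation}
On the line, the left-hand side equals $\|m_g-m_u\|_1$.

The effect of rearrangements on the Hilbert transform has been studied since the 1970s. Baernstein~\cite{Bae} proved that, among all functions on $\T$ with a given distribution, the symmetric decreasing one maximizes $\|Hg\|_p$ for $1\le p\le2$; see also Ess\'en and Shea~\cite{ES}. In the opposite direction, Davis~\cite{Dav} showed by a probabilistic argument that $g\in\re H^1(\T)$ implies $g_d\in\re H^1(\T)$. He used this to describe the distributions of functions in $\re H^1$. Kalton~\cite{Kal} found an analytic approach to this description. Matsaev, Ostrovskii, and Sodin~\cite[Theorem~1.1]{MOS} used logarithmic determinants to obtain the explicit inequality
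\begin{equation}\label{four}
\|Hg_d\|_1\le4\|Hg\|_1
\end{equation}
on the line, and noted that their theorem extends to the circle.

For BMO on an interval, the corresponding best constant is $1$, by a theorem of Klemes~\cite{Kle}. The best constant in~\eqref{four} was left open in~\cite[Remark~1.4]{MOS}, where the authors suggest that $4$ is not sharp, but that some factor greater than $1$ is needed. We are not aware of any later improvement. Our main result settles the question.

\begin{theorem}\label{th1}
Let $X=\R$ or $X=\T$. If $g\in\re H^1(X)$, then $g_d\in\re H^1(X)$ and
\begin{equation}\label{main}
\|Hg_d\|_1\le2\|Hg\|_1.
\end{equation}
In both cases the constant $2$ is the best possible.
\end{theorem}

Since $Hg_d$ has integral zero, inequality~\eqref{main} says that the negative part of $Hg_d$ has $L^1$ norm at most $\|Hg\|_1$. In this form it extends to other exponents.

\begin{theorem}\label{th2}
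Let $g\in\re H^1(X)$ and $1\le p\le2$. Then
\begin{align}
\|(Hg_d)_-\|_p&\le\|Hg\|_p,\label{oneside}\\
\|g_d+i(Hg_d)_-\|_p&\le\|g+iHg\|_p.\label{onesideH}
\end{align}
For $1\le p<2$, the constant $1$ in~\eqref{oneside} is the best possible.
\end{theorem}

Davis stated his description of distributions in terms of an integral whose version on the line is
$$
\mathcal D(g)=\int_0^\infty\Big|\int_{-t}^tg_d(x)\,dx\Big|\,\frac{dt}t.
$$
We obtain the sharp bound for this quantity as well.

\begin{theorem}\label{th3}
If $g\in\re H^1(\R)$, then $\mathcal D(g)\le\pi\|Hg\|_1$. The constant $\pi$ is the best possible.
\end{theorem}

\begin{remark}
Theorem~\ref{th2} gives $\|g_d+iHg_d\|_1\le\|g+iHg\|_1+\|Hg\|_1$, so rearrangement also at most doubles the norm $\|g+iHg\|_1$. We do not claim that $2$ is sharp for that norm.
\end{remark}

To prove the inequalities, we attach a subharmonic function on a half-plane to each of $g$ and $g_d$. It is obtained by integrating a counting function of Nevanlinna type along vertical lines, a device that goes back to Baernstein's method~\cite{Bae}. The two functions lie under the same obstacle, which depends only on the distribution of $g$. Monotonicity forces the second function to touch the obstacle wherever it has Riesz mass, so this mass survives when we take the maximum of the two. A similar relation between potentials and obstacles is familiar from Root's solution of the Skorokhod embedding problem; see~\cite{CW}. We use only standard facts about Hardy spaces~\cite{Gar} and subharmonic functions~\cite{AG}.

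In Section~\ref{poly} we prove~\eqref{main}--\eqref{onesideH} for trigonometric polynomials, and in Section~\ref{general} we pass to arbitrary functions on $\T$ and $\R$. Section~\ref{sharp} contains the examples showing sharpness and the proof of Theorem~\ref{th3}.

\section{Proof of Theorems~\ref{th1} and~\ref{th2} in the polynomial case}\label{poly}
Let $\Pi=\{(x,y)\colon y>0\}$. Given real integrable functions $u$ and $v\ge0$ on $\T$, define a finite positive measure $\rho[u,v]$ on $\Pi$ by
$$
\int_\Pi\varphi\,d\rho[u,v]=\Big\langle\int_0^{v}\varphi(u,y)\,dy\Big\rangle .
$$
Thus, $\rho[u,v]$ is the average over $\theta$ of the length measures on the vertical segments $\{u(\theta)\}\times(0,v(\theta))$. All three inequalities will follow from the next statement.

\begin{prop}\label{key}
Let $g$ be a real trigonometric polynomial and let $\psi$ be a non-negative superharmonic function on $\Pi$. Then
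$$
\int_\Pi\psi\,d\rho[g_d,(Hg_d)_-]\le\int_\Pi\psi\,d\rho[g,|Hg|].
$$
\end{prop}

\subsection{The counting function and its vertical integrals}
In this subsection $F\in H^2(\D)$ is a function with $F(0)=0$. We denote its boundary values by $u+iv$ and assume that $u$ is bounded. Put
$$
N_F(w)=\av{\log|F-w|}-\log|w|,\qquad n_u(x)=\pi\big(\av{|u-x|}-|x|\big)
$$
for $w\in\mathbb C\setminus\{0\}$ and $x\in\R$. The function $n_u$ is continuous and depends only on the distribution of $u$. It has compact support, because $\av u=0$.

\begin{lemma}\label{lemN}
The function $N_F$ is non-negative and integrable over $\mathbb C$. If $\Phi$ is smooth and bounded together with its first and second derivatives, then
\begin{equation}\label{green}
\int_{\mathbb C}N_F\,\Delta\Phi\,dA=2\pi\big(\av{\Phi(u,v)}-\Phi(0,0)\big),
\end{equation}
where $dA$ is the area measure. Moreover,
\begin{equation}\label{proj}
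\int_\R N_F(x+it)\,dt=n_u(x)\qquad\text{for a.\,e. }x.
\end{equation}
\end{lemma}

\begin{proof}
Jensen's inequality for the function $F-w$ gives $N_F\ge0$. The integral of $\log|z-w|-\log|w|$ over the disk $|w|<R$ equals $\pi|z|^2/2$ when $|z|\le R$. When $|z|>R$, it equals $\pi R^2(\log(|z|/R)+1/2)$, which is at most $\pi|z|^2/2$. By Fubini's theorem and monotone convergence,
$$
\int_{\mathbb C}N_F\,dA\le\frac\pi2\av{|F|^2}.
$$
For compactly supported $\Phi$, formula~\eqref{green} follows from $\Delta\log|w|=2\pi\delta_0$. In general, we multiply $\Phi$ by a smooth cutoff $\chi(w/R)$ and let $R\to\infty$, using dominated convergence.

Now apply~\eqref{green} to test functions that depend only on $x$. We see that the left-hand side of~\eqref{proj} has distributional second derivative $2\pi(\mu-\delta_0)$, where $\mu$ is the distribution of $u$. So does $n_u$. The difference of the two sides is therefore affine. Being integrable, it is zero.
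\end{proof}

For $(x,y)\in\Pi$ let
$$
S_F^\pm(x,y)=\int_y^\infty N_F(x\pm it)\,dt.
$$

\begin{lemma}\label{lemS}
We have $\Delta S_F^\pm=2\pi\rho[u,v_\pm]$ in the sense of distributions on $\Pi$.
\end{lemma}

\begin{proof}
Take $\varphi\in C_0^\infty(\Pi)$, extend it by zero to the plane, and set $\Phi(x,t)=\int_{-\infty}^t\varphi(x,y)\,dy$. Then $\Phi$ vanishes for $t\le0$, and $\Delta\Phi(x,t)=\int_{-\infty}^t\Delta\varphi(x,y)\,dy$. By Fubini's theorem and~\eqref{green},
$$
\int_\Pi S_F^+\,\Delta\varphi\,dA=\int_{\mathbb C}N_F\,\Delta\Phi\,dA=2\pi\av{\Phi(u,v)}=2\pi\int_\Pi\varphi\,d\rho[u,v_+].
$$
For $S_F^-$, use $\Phi(x,-t)$ instead.
\end{proof}

\subsection{The values omitted by the rearranged function}
Let $g$ be a non-constant real trigonometric polynomial with $\av g=0$. Write $a=\min g$ and $b=\max g$. If $L$ is the Lipschitz constant of $g$, then $|\{s<g<t\}|\ge(t-s)/L$ whenever $a\le s<t\le b$. Hence $g_d$ is Lipschitz on $(0,2\pi)$. The level sets of $g$ are finite, so $g_d$ is a decreasing homeomorphism of $(0,2\pi)$ onto $(a,b)$. We can therefore define a function $h$ on $(a,b)$ by
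$$
h(g_d(\theta))=-Hg_d(\theta),\qquad0<\theta<2\pi.
$$
From now on, $F$ denotes the function in $H^2(\D)$ with boundary values $g_d+iHg_d$. Note that $F(0)=0$.

The following lemma is the only place where monotonicity is used. It is a version of the classical link between monotone real parts and convexity in one direction; cf.~\cite{Rob,Gro}.

\begin{lemma}\label{lemray}
The function $h$ is continuous, and $N_F(x+it)=0$ whenever $a<x<b$ and $t>-h(x)$.
\end{lemma}

\begin{proof}
Let $c=(b-a)/(2\pi)$. The function $g_d(\theta)-c(\pi-\theta)$ has equal limits at $0$ and $2\pi$. It is thus Lipschitz on $\T$, and its Fourier series converges absolutely. Since $\pi-\theta=\re\big(2i\log(1-e^{i\theta})\big)$, we get
$$
F(z)=2ic\log(1-z)+F_1(z),
$$
where $F_1$ is continuous on $\overline\D$. Consequently, $F$ is continuous on $\overline\D\setminus\{1\}$, the function $\im F$ is bounded above, and $\im F(z)\to-\infty$ as $z\to1$. In particular, $h$ is continuous.

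Fix $x\in(a,b)$ and consider the ray $\ell=\{x+it\colon t>-h(x)\}$. The only boundary value $F(e^{i\theta})$, $0<\theta<2\pi$, with real part $x$ is $x-ih(x)$. Thus, none of these boundary values lies on $\ell$.

The set $\ell\cap F(\D)$ is open in $\ell$. It is also closed in $\ell$: if $F(z_k)\to w\in\ell$, then the points $z_k$ can accumulate neither at $1$ nor at any other point of the circle. It is not all of $\ell$, since $\im F$ is bounded above. Hence it is empty.

It follows that for $w\in\ell$ the function $F-w$ omits the ray $\{it\colon t\ge0\}$. It then has an analytic logarithm with bounded imaginary part. This logarithm belongs to $H^2$, so $\av{\log|F-w|}=\log|F(0)-w|=\log|w|$.
\end{proof}

\subsection{Comparison of Riesz measures and the end of the proof}
We need one fact from potential theory.

\begin{lemma}\label{lemcomp}
Let $n$ be bounded and continuous on $\R$. Let $S$ and $W$ be subharmonic functions on $\Pi$ with
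$$
0\le S(x,y)\le W(x,y)\le n(x).
$$
Suppose that for a.\,e.\ $x$ we have $\limsup_{y\to0}S(x,y)=n(x)$. Then
$$
\int_\Pi\psi\,d(\Delta W)\le\int_\Pi\psi\,d(\Delta S)
$$
for every non-negative superharmonic function $\psi$ on $\Pi$.
\end{lemma}

\begin{proof}
Denote by $P[k]$ the Poisson integral of $k$, and by
$$
G[\sigma](z)=\frac1{2\pi}\int_\Pi\log\Big|\frac{z-\bar\zeta}{z-\zeta}\Big|\,d\sigma(\zeta)
$$
the Green potential of a positive measure $\sigma$. By the Riesz decomposition theorem,
$$
S=\widehat S-G[\Delta S],\qquad W=\widehat W-G[\Delta W],
$$
where $\widehat S$ and $\widehat W$ are the least harmonic majorants.

The subharmonic function $W-P[n]$ is bounded and has non-positive upper limits at all points of $\R$. By the Phragm\'en--Lindel\"of principle it is non-positive, so $\widehat W\le P[n]$. On the other hand, $\widehat S$ is bounded, so $\widehat S=P[k]$, where $k$ is its vertical limit almost everywhere. Our assumption gives $k\ge n$ a.\,e., whence $\widehat S\ge P[n]$. Therefore,
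$$
G[\Delta W]=\widehat W-W\le\widehat S-S=G[\Delta S].
$$

The function $\psi_j=\min(\psi,jG[\delta_i])$ is non-negative, superharmonic, and majorized by a potential. Hence $\psi_j=G[\sigma_j]$ for some positive measure $\sigma_j$. By the symmetry of the Green function,
$$
\int\psi_j\,d(\Delta W)=\int G[\Delta W]\,d\sigma_j\le\int G[\Delta S]\,d\sigma_j=\int\psi_j\,d(\Delta S).
$$
Since $\psi_j$ increases to $\psi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
If $g$ is constant, both measures vanish. Adding a constant to $g$ shifts both measures horizontally by the same amount. We may thus assume that $g$ is non-constant and $\av g=0$.

Let $f=g+iHg$ and, as above, $F=g_d+iHg_d$. Since $g$ and $g_d$ have the same distribution, $n_g=n_{g_d}=:n$. Put
$$
S=S_f^++S_f^-,\qquad S_d=S_F^-.
$$
By Lemma~\ref{lemS},
\begin{equation}\label{lap}
\Delta S=2\pi\rho[g,|Hg|],\qquad\Delta S_d=2\pi\rho[g_d,(Hg_d)_-].
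\end{equation}
By~\eqref{proj}, both functions lie between $0$ and $n(x)$ almost everywhere, and $S(x,y)\to n(x)$ as $y\to0$ for a.\,e.\ $x$. Consider the open set
$$
U=\{(x,y)\colon a<x<b,\ 0<y<h(x)\}.
$$
The measure $\rho[g_d,(Hg_d)_-]$ is concentrated on $U$ by its definition. If $(x,y)\in U$, then Lemma~\ref{lemray} shows that $N_F(x+it)=0$ for all $t\ge-y$. Using~\eqref{proj} again, we obtain
\begin{equation}\label{contact}
S_d(x,y)=\int_{-\infty}^{-y}N_F(x+it)\,dt=n(x)\qquad\text{a.\,e. in }U.
\end{equation}

In view of~\eqref{lap}, we can change $S$ and $S_d$ on a set of area zero so that they become subharmonic. A subharmonic function is the limit of its averages over small disks, and $n$ is continuous. Hence the bounds $0\le S,S_d\le n$ and equality~\eqref{contact} now hold at every point. By Fubini's theorem, we still have $\limsup_{y\to0}S(x,y)=n(x)$ for a.\,e.\ $x$.

Let
$$
W=\max(S,S_d).
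$$
This function is subharmonic, and $S\le W\le n$. On $U$ we have $S\le n=S_d$, so $W=S_d$ there. As $U$ is open, the measures $\Delta W$ and $\Delta S_d$ agree on $U$. Outside $U$, the first is non-negative and the second vanishes. Thus, $\Delta W\ge\Delta S_d$ on all of $\Pi$. By Lemma~\ref{lemcomp},
$$
\int\psi\,d(\Delta S_d)\le\int\psi\,d(\Delta W)\le\int\psi\,d(\Delta S).
$$
Together with~\eqref{lap}, this is the required inequality.
\end{proof}

\begin{proof}[Proof of~\eqref{main}--\eqref{onesideH} for trigonometric polynomials]
Let $1\le p\le2$. The function $\psi=py^{p-1}$ is concave, hence superharmonic. For this choice, Proposition~\ref{key} is exactly~\eqref{oneside}. The function $Hg_d$ lies in $L^2(\T)$ and has mean zero, so $\|Hg_d\|_1=2\|(Hg_d)_-\|_1$, and~\eqref{main} follows.

Next, take $\psi=\partial_y|x+iy|^p$. In polar coordinates, $\psi=pr^{p-1}\sin\vartheta\ge0$ and
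$$
\Delta\psi=p\big((p-1)^2-1\big)r^{p-3}\sin\vartheta\le0.
$$
The proposition now gives
$$
\av{|g_d+i(Hg_d)_-|^p}-\av{|g_d|^p}\le\av{|g+iHg|^p}-\av{|g|^p}.
$$
The two subtracted terms are equal, which proves~\eqref{onesideH}.
\end{proof}

\section{Proof of Theorems~\ref{th1} and~\ref{th2} in the general case}\label{general}
Here we prove the inequalities for all $g\in\re H^1(X)$; sharpness is treated in the next section. Each of~\eqref{main}--\eqref{onesideH} can be written as
\begin{equation}\label{form}
\int_X\Psi_1(g_d,Hg_d)\le C\int_X\Psi_2(g,Hg),
\end{equation}
where $\Psi_1$ is continuous and non-negative, and $\Psi_2(x,y)$ is either $|y|^p$ or $|x+iy|^p$. We may assume that the right-hand side is finite. Then $f=g+iHg$ lies in $L^1\cap L^p$; for $p>1$ we use M.~Riesz's theorem here.

Inequality~\eqref{form} is stable under approximation. Indeed, suppose that $f_k=g_k+iHg_k\to f$ in $L^1$ and in $L^p$. The right-hand sides then converge. By~\eqref{contr}, $(g_k)_d\to g_d$ in $L^1$. Since $H$ is of weak type $(1,1)$, we also have $H(g_k)_d\to Hg_d$ in measure. By Fatou's lemma, if~\eqref{form} holds for every $g_k$, it holds for $g$. Taking $f_k$ to be the Fej\'er means of $f$, we obtain the inequalities on the circle. The line is covered by the following lemma.

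\begin{lemma}\label{transfer}
If~\eqref{form} holds with some constant $C$ on $\T$, then it holds with the same constant on $\R$.
\end{lemma}

\begin{proof}
The functions $f(z+i/k)(1-iz/k)^{-2}$ converge to $f$ in $L^1(\R)$ and in $L^p(\R)$. We may therefore assume that $|f(x)|\le C_f(1+x^2)^{-1}$.

For $T>0$ let $\mathcal P_Tu(x)=\sum_{j\in\mathbb Z}u(x+jT)$, and let $H_T$ be the Hilbert transform on $\R/T\mathbb Z$. By scaling, \eqref{form} holds on this circle with the same constant. The Fourier transform of $f$ vanishes on $(-\infty,0]$, so $H_T\mathcal P_Tg=\mathcal P_THg$. On the interval $I_T=(-T/2,T/2)$ we have $\mathcal P_Tf=f+O(T^{-2})$. Consequently,
$$
\int_{I_T}\Psi_2(\mathcal P_Tg,H_T\mathcal P_Tg)\to\int_\R\Psi_2(g,Hg)\qquad\text{as }T\to\infty.
$$

Let $v_T$ be the signed decreasing rearrangement on the line of the function $\mathbf 1_{I_T}\mathcal P_Tg$. By~\eqref{contr}, $v_T\to g_d$ in $L^1(\R)$. The function $v_T$ is supported in an interval of length at most $T$ containing the origin. Hence $\mathcal P_Tv_T$ is non-increasing on $(0,T)$, and it is the rearrangement of $\mathcal P_Tg$ on $\R/T\mathbb Z$.

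We claim that $\mathcal P_Tv_T\to g_d$ and $H_T\mathcal P_Tv_T\to Hg_d$ in measure on bounded intervals. If $\varphi\in C_0^\infty(\R)$, then $\mathcal P_T\varphi\to\varphi$ and
$$
H_T\mathcal P_T\varphi(x)=\frac1T\,{\rm p.v.}\!\int_\R\varphi(t)\cot\frac{\pi(x-t)}T\,dt\to H\varphi(x),
$$
both locally uniformly. The operator $\mathcal P_T$ is a contraction from $L^1(\R)$ to $L^1(I_T)$, and the weak type $(1,1)$ constant of $H_T$ does not depend on $T$. The claim follows by taking $\varphi$ close to $g_d$ in $L^1$. It remains to apply~\eqref{form} to $\mathcal P_Tg$ and use Fatou's lemma.
\end{proof}

\section{Sharpness and the proof of Theorem~\ref{th3}}\label{sharp}
All the examples come from one family. For $\frac12<\alpha<1$ let
$$
f(z)=(1-z^2)^{-\alpha},\qquad\im z>0,
$$
with the principal branch of the power. Since $|f(x+iy)|\le|f(x)|$, this function belongs to $H^1$. Put $g=\re f$ on $\R$, so that $Hg=\im f$. Then
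\begin{equation}\label{ex}
\begin{aligned}
g&=(1-x^2)^{-\alpha},& Hg&=0&&\text{for }|x|<1,\\
g&=\cos(\pi\alpha)\,(x^2-1)^{-\alpha},\quad& Hg&=\sin(\pi\alpha)\,(x^2-1)^{-\alpha}\operatorname{sgn}x&&\text{for }|x|>1.
\end{aligned}
\end{equation}

\begin{proof}[Proof of sharpness in Theorems~\ref{th1} and~\ref{th2}]
By Lemma~\ref{transfer}, it is enough to consider the line. The function $g$ is even. It decreases from $0$ to $-\infty$ on $(-\infty,-1)$, and from $+\infty$ to $1$ on $(-1,0)$. Its rearrangement is therefore obtained by stretching its left half by a factor of two:
$$
g_d=\mathbf 1_{(-\infty,2)}\re E,\qquad E(z)=f(z/2-1)=(z-z^2/4)^{-\alpha}.
$$
Thus, $Hg_d=\im E-H(\mathbf 1_{(2,\infty)}\re E)$, and for $s>0$ we get
\begin{equation}\label{err}
\big|Hg_d(-s)+\sin(\pi\alpha)(s+s^2/4)^{-\alpha}\big|\le\frac{\|E\|_1}{2\pi}.
\end{equation}

Fix $p\in[1,2)$, put $\ve=1-\alpha p$, and let $\alpha$ increase to $1/p$. By~\eqref{ex},
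$$
\|Hg\|_p^p=\sin^p(\pi\alpha)\int_0^\infty(s+s^2/4)^{\ve-1}\,ds=(1+o(1))\,\frac{\sin^p(\pi\alpha)}\ve.
$$
This quantity stays away from zero: it tends to $\pi$ if $p=1$ and to infinity if $p>1$. Let $\delta=\ve^3$. Since $\delta^\ve\to1$, the integral over $(0,\delta)$ alone is also $(1+o(1))/\ve$. Furthermore, $\|E\|_1=O(1/\ve)$, so the error in~\eqref{err} has norm $O(\ve^{3/p-1})=o(1)$ in $L^p(0,\delta)$. We conclude that
$$
\|(Hg_d)_-\|_p\ge(1-o(1))\|Hg\|_p,
$$
which shows that~\eqref{oneside} is sharp. We already know that $g_d\in\re H^1(\R)$, so $\int Hg_d=0$. For $p=1$ this gives
$$
\|Hg_d\|_1=2\|(Hg_d)_-\|_1\ge(2-o(1))\|Hg\|_1.\qedhere
$$
\end{proof}

For Theorem~\ref{th3} we need a function that equals $1/x$ over many scales and whose Hilbert transform has bounded $L^1$ norm.

\begin{lemma}\label{lemb}
For $A>1$ let $b_A(x)=\min(A,1/|x|)\,\mathbf 1_{(-A,A)}(x)\operatorname{sgn}x$. Then $\|Hb_A\|_1\le C_0$, where $C_0$ is an absolute constant.
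\end{lemma}

\begin{proof}
We have
$$
b_A(x)=\re\Big(\frac1{x+i/A}-\frac1{x+iA}\Big)+Ae_1(Ax)-\frac1Ae_2\Big(\frac xA\Big),
$$
where
$$
e_1(x)=\min(1,1/|x|)\operatorname{sgn}x-\frac x{x^2+1},\qquad e_2(x)=\frac{\mathbf 1_{\{|x|\ge1\}}}x-\frac x{x^2+1}.
$$
The Hilbert transform of the first term is the corresponding imaginary part, whose $L^1$ norm is at most $2\pi$. Each $e_j$ is bounded, odd, and $O(|x|^{-3})$ at infinity. Hence both $He_j$ and $xHe_j=H(xe_j)$ lie in $L^2$, and so $He_j\in L^1$. The dilations above do not change the $L^1$ norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
If $u\in\re H^1(\R)\cap L^2(\R)$, then by Parseval's identity
$$
\int_{-t}^tu(x)\,dx=\frac1\pi\int_\R Hu(x)\log\Big|\frac{x+t}{x-t}\Big|\,dx.
$$
For every $x\ne0$, the integral of the absolute value of this logarithm against $dt/t$ over $(0,\infty)$ equals $\pi^2/2$. Hence
$$
\int_0^\infty\Big|\int_{-t}^tu(x)\,dx\Big|\,\frac{dt}t\le\frac\pi2\|Hu\|_1.
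$$
Using Poisson integrals and Fatou's lemma, we extend this to all $u\in\re H^1(\R)$. Taking $u=g_d$ and applying Theorem~\ref{th1}, we obtain the stated inequality.

Now suppose that $\mathcal D(u)\le C_*\|Hu\|_1$ for all $u\in\re H^1(\R)$. Fix $\alpha$ and let $g$ be given by~\eqref{ex}. We will show that
\begin{equation}\label{goal}
\int_\R g\log|g|\le C_*\|Hg\|_1.
\end{equation}
This suffices. Indeed, $\int_\R f\log f=0$ by Cauchy's theorem, and taking real parts gives
$$
\int_\R g\log|f|=\int_\R Hg\cdot\arg f=\pi\alpha\|Hg\|_1.
$$
We have $|g|\le|f|$, with equality where $g>0$, so $g\log|g|\ge g\log|f|$. Thus, \eqref{goal} implies $C_*\ge\pi\alpha$ for every $\alpha<1$, and $C_*\ge\pi$.

To prove~\eqref{goal}, we combine many dilates of $g$ with a dilate of $b_A$. Below, $C$ denotes constants that depend only on $\alpha$. Take $B>1$ and $K\in\mathbb N$, and put
$$
g_0(x)=b_A(x/B),\qquad g_k(x)=2^kg(2^kx),\quad1\le k\le K.
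$$
Write $m_0=m_{g_0}$ and $q=\sum_{k=1}^Km_{g_k}$. The function $m_0$ is odd. It equals $AB$ on $(0,1/A)$, equals $B/\lambda$ on $(1/A,A)$, and vanishes on $(A,\infty)$. By~\eqref{ex}, there is a $\gamma>0$ such that
\begin{equation}\label{decay}
|\lambda m_g(\lambda)|\le C\min(|\lambda|^\gamma,|\lambda|^{-\gamma}).
\end{equation}
Since $m_{g_k}(\lambda)=2^{-k}m_g(2^{-k}\lambda)$ and $\int m_g=\int g=0$, it follows that
\begin{equation}\label{q}
|\lambda q(\lambda)|\le C,\quad\int|q|\le CK,\quad\int q=0,\quad\int q(\lambda)\log|\lambda|\,d\lambda=K\int g\log|g|.
\end{equation}

Let $m=m_0+q$, and let $v=v_d$ be the function with $m_v=m$. Consider the sums $u_R(x)=\sum_{k=0}^Kg_k(x-kR)$. As $R\to\infty$, we have $m_{u_R}\to m$ in $L^1$. To see this, approximate each $g_k$ in $L^1$ by a function with compact support; for large $R$ the translated supports are disjoint, and the distribution functions add. Hence $(u_R)_d\to v$ in $L^1$. By Fatou's lemma and Lemma~\ref{lemb},
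\begin{equation}\label{upper}
\mathcal D(v)\le\liminf_{R\to\infty}\mathcal D(u_R)\le C_*\big(C_0B+K\|Hg\|_1\big).
\end{equation}

We now estimate $\mathcal D(v)$ from below. Let $\eta(s)=s\log|s|$. We have $\int v=\int m=0$, and so, by Fubini's theorem,
$$
\int_0^\infty\Big(\int_{-t}^tv\Big)\frac{dt}t=-\int_\R v(x)\log|x|\,dx=-\int_\R\eta(m(\lambda))\,d\lambda.
$$
All these integrals converge absolutely by~\eqref{decay}. Since $\eta(m_0)$ is odd,
\begin{equation}\label{lower}
\mathcal D(v)\ge\Big|\int_\R\big(\eta(m_0+q)-\eta(m_0)\big)\,d\lambda\Big|.
\end{equation}
Note that $m_0$ and $q$ have the same sign. For $1/A<|\lambda|<A$, Taylor's formula and~\eqref{q} give
$$
\Big|\eta(m_0+q)-\eta(m_0)-q\Big(1+\log\frac B{|\lambda|}\Big)\Big|\le\frac{q^2}{2|m_0|}\le\frac{C|q|}B.
$$
For $|\lambda|>A$, the integrand in~\eqref{lower} equals $\eta(q)$. For $|\lambda|<1/A$, its absolute value is at most $|q|\big(1+\log\frac{B+C}{|\lambda|}\big)$. By~\eqref{decay}, the contributions of these two ranges tend to zero as $A\to\infty$ with $B$ and $K$ fixed. Letting $A\to\infty$ and combining~\eqref{q}, \eqref{upper}, and~\eqref{lower}, we obtain
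$$
K\int g\log|g|-\frac{CK}B\le C_*\big(C_0B+K\|Hg\|_1\big).
$$
Divide by $K$, let $K\to\infty$, and then let $B\to\infty$. This gives~\eqref{goal} and completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D.~H.~Armitage, S.~J.~Gardiner. Classical potential theory. Springer Monographs in Mathematics. Springer, London, 2001

\bibitem{Bae} A.~Baernstein~II. Some sharp inequalities for conjugate functions. {\it Indiana Univ. Math. J.}, 27 (1978), 833--852

\bibitem{CW} A.~M.~G.~Cox, J.~Wang. Root's barrier: construction, optimality and applications to variance options. {\it Ann. Appl. Probab.}, 23 (2013), 859--894

\bibitem{Dav} B.~Davis. Hardy spaces and rearrangements. {\it Trans. Amer. Math. Soc.}, 261 (1980), 211--233

\bibitem{ES} M.~Ess\'en, D.~F.~Shea. On some questions of uniqueness in the theory of symmetrization. {\it Ann. Acad. Sci. Fenn. Ser. A I Math.}, 4 (1978/79), 311--340

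\bibitem{Gar} J.~B.~Garnett. Bounded analytic functions. Graduate Texts in Mathematics, 236. Springer, New York, 2007

\bibitem{Gro} R.~Gross. A conformal Skorokhod embedding. {\it Electron. Commun. Probab.}, 24 (2019); arXiv:1905.00852

\bibitem{Kal} N.~J.~Kalton. Nonlinear commutators in interpolation theory. {\it Mem. Amer. Math. Soc.}, 73 (1988), no.~385

\bibitem{Kle} I.~Klemes. A mean oscillation inequality. {\it Proc. Amer. Math. Soc.}, 93 (1985), 497--500

\bibitem{MOS} V.~Matsaev, I.~Ostrovskii, M.~Sodin. The Hilbert transform, rearrangements, and logarithmic determinants. arXiv:math/0108186 (2001)

\bibitem{Rob} M.~S.~Robertson. Analytic functions star-like in one direction. {\it Amer. J. Math.}, 58 (1936), 465--472

\end{thebibliography}
\end{document}
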